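\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Frieze patterns over discrete rings, Conway--Coxeter moves and knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every frieze of positive integers arises from a triangle by attaching further triangles. We determine what becomes of this theorem of Conway and Coxeter over an arbitrary discrete subring $R$ of Hamilton's quaternions. We classify the non-commutative friezes over $R$ up to local moves across triangles, quadrangles and hexagons, where no zero entry may occur at any stage. If the elements of norm less than $2$ span a lattice of rank different from $2$, as for the Lipschitz and the Hurwitz quaternions, then every frieze can be reached from the triangle. If the rank is $2$, as for the Gaussian and the Eisenstein integers, then the classes of friezes are in bijection with the oriented knots. As a consequence, over every such ring a finite list of local moves generates all friezes.
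\end{abstract}

\maketitle

\section{Introduction}

The theory of frieze patterns starts with Coxeter \cite{Cox71} and with the theorem of Conway and Coxeter \cite{CC73}, which matches friezes of positive integers with triangulated polygons. Behind this theorem stands an induction. Each such frieze has a quiddity entry $1$, the corresponding vertex can be cut off, and in the end only a triangle is left. Through cluster algebras, friezes over other rings have become a subject of their own, and the work of Berenstein and Retakh \cite{BR18} has led to friezes with non-commuting entries \cite{CHJ24}.

Cuntz and Holm \cite{CH19} proved that a discrete subset of $\C$ admits only finitely many friezes without zeros in each height, and they raised the question of a combinatorial model for them. Over $\Z$ the answer is due to Fontaine \cite{Fon14}. Cuntz, Holm and Pagano \cite{CHP24} showed that only five rings of imaginary quadratic integers carry further friezes, and they left the classification over these five rings open. Felikson, Karpenkov, Serhiyenko and Tumarkin \cite{FKST} translated it into a question about closed paths in a Farey graph. Recently Cuntz, Holm and J{\o}rgensen \cite{CHJ26} extended the finiteness theorem to normed division rings. For the Lipschitz subrings $(a,b)_{\Z}$ with $a,b<0$ they determined the subring generated by the frieze entries, and they described it as hard to find the friezes themselves when $a$ or $b$ lies in $\{-1,-2,-3\}$. Cutting off pieces cannot suffice: Cuntz \cite{Cun19} found infinitely many irreducible quiddity cycles over $\Z[\mathrm{i}]$.

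In this paper we treat all these rings at once. Let $R$ be a discrete subring of the Hamilton quaternions $\HH$. Our friezes have entries $c_{r,s}\in R\setminus\{0\}$ and units on the boundary, and we identify friezes which differ by a rescaling with units or by a rotation of the labels. If $c_{r-1,r+1}$ is a unit, then deleting the vertex $r$ gives a smaller frieze. This step and its inverse are the moves of Conway and Coxeter. For the Gaussian and Eisenstein integers and for the Lipschitz and Hurwitz quaternions we use no other moves. For the remaining rings we add the analogous moves across certain quadrangles and hexagons with quiddity cycle $(z,\bar z,z,\bar z,\ldots)$; see Definition \ref{def:move}. Two friezes are \emph{equivalent} if they are connected by moves \emph{through friezes}, so that no zero ever appears.

The answer depends only on the \emph{short rank} of $R$, which is the rank of the additive group generated by the elements of norm less than $2$.
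\medskip

\noindent
{\bf Theorem \ref{thm:A}.} {\em If the short rank of $R$ is not $2$, then every frieze over $R$ is equivalent to the triangle.}
\medskip

This covers the Hurwitz quaternions and all rings $(a,b)_{\Z}$ with $a,b\in\{-1,-2,-3\}$. Short rank $2$ occurs for the five rings of \cite{CHP24}, for $\Z[\sqrt{-3}]$, and for $(a,b)_{\Z}$ when exactly one of $a,b$ is in $\{-1,-2,-3\}$. In this case we attach a knot to every frieze. For a complex frieze with $1$'s on the boundary, we place the quotients $c_{1,s}/c_{0,s}$ of two consecutive rows on the Riemann sphere and join consecutive points by straight chords.
\medskip

\noindent
{\bf Theorem \ref{thm:B}.} {\em If the short rank of $R$ is $2$, then two friezes over $R$ are equivalent if and only if their knots have the same oriented knot type. Every oriented knot type occurs, even for a frieze with $1$'s on the boundary.}
\medskip

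Thus the classification of friezes over the Gaussian integers up to Conway--Coxeter moves is precisely the classification of knots. One further move unties all knots, and this gives a way to produce all friezes over any of our rings.
\medskip

\noindent
{\bf Theorem \ref{thm:C}.} {\em For every discrete subring $R$ of $\HH$ there is an explicit finite list of friezes such that every frieze over $R$ is obtained from the triangle by moves across members of this list.}
\medskip

The moves may have to enlarge the polygon, and we do not obtain a formula for the number of friezes of a given height.

Let us indicate what we take from earlier work. Friezes were described by paths in Farey graphs in \cite{MOT15}, \cite{FKST} and \cite{SVZ}. Our cells go back to the Farey polygons of Schmidt \cite{Sch67}, see also \cite{NNT26}, and our circles extend the arrangements studied by Stange \cite{Sta18}. If zeros were allowed, the problem would essentially be that of presenting the group $\operatorname{GE}_2(R)$, for which see \cite{Cohn68} and \cite{BJJKT}. All the difficulty lies in avoiding zeros, since a frieze can be so tightly packed that most of it admits no move. Theorem \ref{thm:B} has a Euclidean relative in the theorem of Janse van Rensburg and Whittington \cite{JW91} that polygons in the cubic lattice, up to elementary moves, are classified by their knot type. Our graphs cannot be stretched like a lattice. Instead we loosen a frieze starting from its vertices of largest denominator, until it follows a diagram drawn on the sphere.

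\section{Discrete subrings and their Farey graphs}

Throughout, $R$ is a discrete subring of $\HH$. Examples are the imaginary quadratic orders and all orders in $(a,b)_{\Q}$ with $a,b<0$. For $z\in R$ the ring $\Z[z]$ is discrete in a copy of $\C$. Hence $\bar z\in R$ and $\nm{z}^2\in\Z$, the units are the elements of norm $1$, and $F=\Q R$ is a division ring. We write $\langle x,y\rangle=\operatorname{Re}(x\bar y)$.

\begin{Definition}
An element $z\in R$ is \emph{short} if $0<\nm z<2$. A short element is \emph{basic} if it is not of the form $x+y$ with $x,y\in R\setminus\{0\}$ and $\langle x,y\rangle\ge0$. Let $B$ be the finite set of basic elements, and let $L$ be the additive group generated by the short elements. The rank $\varrho$ of $L$ is the \emph{short rank} of $R$.
\end{Definition}

The set $B$ contains the units, and it is stable under conjugation and under multiplication by units.

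\begin{Example}
For the Gaussian and Eisenstein integers and for the Lipschitz and Hurwitz quaternions, $B$ is the set of units. For $(a,b)_{\Z}$ it consists of the short elements among $\pm1,\pm\mathrm{i},\pm\mathrm{j},\pm\mathrm{k}$.
\end{Example}

\begin{Lemma}\label{lem:lattice}
\begin{enumerate}
\item[(a)] Two different segments $[a,a+z]$ with $a\in R$ and $z\in B$ meet at most in a common end.
\item[(b)] Let $a,b\in R$ and $\xi\in\HH$ with $\nm{a-\xi}\le1$ and $\nm{b-\xi}<1$. Then $a$ is joined to $b$ by steps from $B$ through points at distance less than $1$ from $\xi$. In particular, $B$ generates $L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Since $z$ is basic, the closed ball with diameter $[a,a+z]$ contains no further point of $R$. If two segments met elsewhere, then by the intersecting chords theorem an end of one would be a further point in the ball of the other.

(b) We use induction on $\nm{b-a}^2<4$. If $b-a$ is neither zero nor basic, write $b-a=x+y$ with $x,y\ne0$ and $\langle x,y\rangle\ge0$. Then $x$ and $y$ are shorter than $b-a$, and
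$$\nm{a+x-\xi}^2+\nm{a+y-\xi}^2=\nm{a-\xi}^2+\nm{b-\xi}^2-2\langle x,y\rangle<2 .$$
So we can insert $a+x$ or $a+y$ between $a$ and $b$.
\end{proof}

We write $Y$ for the graph in $\R L$ formed by the segments $[a,a+z]$ with $a\in L$ and $z\in B$.

\begin{Definition}
Let $\Gamma=\operatorname{GE}_2(R)$ be the group generated by the matrices
$$\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad\begin{pmatrix}u&0\\0&w\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
with $t\in R$ and units $u,w$. Let $\Gamma_0$ be the subgroup obtained by allowing only $t\in L$. These groups act on $\HH\cup\{\infty\}$ by the conformal maps $x\mapsto(ax+b)(cx+d)^{-1}$. The \emph{Farey graph} $G$ has the vertices $g\infty$ and the edges $\{g\infty,g0\}$, where $g\in\Gamma$. If $g$ has first column $(a,c)^T$, then $\den(g\infty)=\nm c$ is the \emph{denominator} of $g\infty$.
\end{Definition}

An element of $\Gamma$ which fixes $\infty$ is triangular with units on the diagonal, so it acts as $x\mapsto uxw+t$. Hence denominators are well defined, and the neighbours of $\infty$ are the elements of $R$. The graph $G$ is connected. For distinct vertices we put
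$$\lambda(v,w)=\den(v)\den(w)\nm{v-w},\qquad \lambda(\infty,w)=\lambda(w,\infty)=\den(w).$$
Each generator of $\Gamma$ preserves $\lambda$; for the inversion, note that $\den(v^{-1})=\nm v\den(v)$. Therefore
\begin{equation}\label{eq:lambda}
\lambda(v,w)\ge1,\quad\text{with equality if and only if $v$ and $w$ are adjacent.}
\end{equation}
If $g\infty=c\ne\infty$ and $\xi=g^{-1}\infty$, then the invariance of $\lambda$ also gives
\begin{equation}\label{eq:den}
\den(gt)=\den(c)\den(t)\nm{t-\xi}\qquad\text{for all vertices }t\ne\infty .
\end{equation}

For $z\in B$ we have $\nm z=2\cos\theta$, where $\theta=\pi/p$ and $p\in\{3,4,6\}$. Put
\begin{equation}\label{eq:cell}
t_0=\infty,\qquad t_i=\frac{\sin((i-1)\theta)}{\sin(i\theta)}\cdot\frac{z}{\nm z}\qquad(1\le i<p),
\end{equation}
and let $\Phi(z)=(t_0,\ldots,t_{p-1})$. So $\Phi(z)$ is one of
$$(\infty,0,z),\qquad(\infty,0,\tfrac z2,z),\qquad(\infty,0,\tfrac z3,\tfrac z2,\tfrac{2z}3,z).$$
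The element $x\mapsto(z-x)^{-1}$ of $\Gamma_0$ maps the $i$-th point of $\Phi(z)$ to the $(i+1)$-st point of $\Phi(\bar z)$. It follows that $\Phi(z)$ is a cycle in $G$, that $\den(t_i)=\sin(i\theta)/\sin\theta$, and that no diagonal of $\Phi(z)$ is an edge.

\begin{Definition}
A \emph{cell} is an image of some $\Phi(z)$, $z\in B$, under $\Gamma$.
\end{Definition}

The map just used shows that the cells containing $\infty$ are the cycles $a+\Phi(z)$ with $a\in R$ and $z\in B$. In particular, every triangle of $G$ is a cell.

\section{Non-commutative friezes and moves}

\begin{Definition}[\cite{BR18}, \cite{CHJ24}]
A \emph{frieze over $R$} on the $m$-gon with vertices $0,\ldots,m-1$ is a family of elements $c_{r,s}\in R\setminus\{0\}$, $r\neq s$, with the following properties. The boundary entries $c_{r,r\pm1}$ are units. For distinct $r,s,t$ we have the \emph{triangle relation}
$$c_{r,s}c_{t,s}^{-1}c_{t,r}=c_{r,t}c_{s,t}^{-1}c_{s,r},$$
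and for crossing diagonals $(t,r)$ and $(s,u)$ we have the \emph{exchange relation}
$$c_{t,r}=c_{t,u}c_{s,u}^{-1}c_{s,r}+c_{t,s}c_{u,s}^{-1}c_{u,r}.$$
A \emph{rescaling} replaces $c_{r,s}$ by $u_rc_{r,s}w_s$, where the $u_r$ and $w_s$ are units.
\end{Definition}

By \cite[Theorem 7.1]{CHJ24} these relations are equivalent to the local relations used in \cite{CHJ26}. A \emph{path} in $G$ has no repeated vertex. A \emph{polygon} in $G$ is a closed walk $(x_0,\ldots,x_{m-1})$ with distinct vertices.

\begin{Proposition}\label{prop:dictionary}
Friezes over $R$ on the $m$-gon, up to rescaling, are in bijection with polygons $(x_0,\ldots,x_{m-1})$ in $G$, up to the action of $\Gamma$. Under this bijection $\nm{c_{r,s}}=\lambda(x_r,x_s)$.
\end{Proposition}

\begin{proof}
Put $d_{r,s}=c_{r,s}$ for $r<s$, $d_{r,s}=-c_{r,s}$ for $r>s$, and $d_{r,r}=0$. The triangle and exchange relations are the cases $t=r$, respectively $(t,r)$ crossing $(s,u)$, of
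\begin{equation}\label{eq:rank2}
d_{t,r}=d_{t,u}d_{s,u}^{-1}d_{s,r}+d_{t,s}d_{u,s}^{-1}d_{u,r}.
\end{equation}

Given a polygon, choose $g_s\in\Gamma$ with $g_s\infty=x_s$. Let $v_s$ be the first column of $g_s$, let $\varphi_s$ be the second row of $g_s^{-1}$, and put $d_{r,s}=\varphi_rv_s\in R$. Then $d_{r,r}=0$ and $\nm{d_{r,s}}=\den(g_r^{-1}x_s)=\lambda(x_r,x_s)$. The matrix $v_ud_{s,u}^{-1}\varphi_s+v_sd_{u,s}^{-1}\varphi_u$ fixes $v_s$ and $v_u$, so it is the identity. This gives \eqref{eq:rank2}, and we obtain a frieze. Other choices of the $g_s$ rescale it.

Conversely, a frieze satisfies \eqref{eq:rank2} for $(s,u)=(0,1)$ and all $t,r$. This is trivial if $t$ or $r$ is $0$ or $1$, and it is a triangle relation if $t=r$. For $1<t<r$, multiply the exchange relation for $c_{1,r}$ in the quadrangle $0,1,t,r$ from the left by $c_{t,0}c_{1,0}^{-1}$, and use the triangle relation for $0,1,t$. For $1<r<t$, do the same with $c_{0,r}$ and $c_{t,1}c_{0,1}^{-1}$. Thus $d_{t,r}=\varphi_tv_r$, where
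$$\varphi_t=(d_{t,0},\,d_{t,1}),\qquad v_r=(d_{1,0}^{-1}d_{1,r},\ d_{0,1}^{-1}d_{0,r})^T$$
have entries in $R$. Since the boundary entries are units, $\varphi_s$ and $\varphi_{s+1}$ provide an inverse over $R$ of the matrix $(v_s,v_{s+1})$. The matrix $(v_0,v_1)$ is the identity, and consecutive matrices differ by an invertible factor with first column $(0,1)^T$. So all these matrices lie in $\Gamma$. The points $x_s=(v_s,v_{s+1})\infty$ therefore form a closed walk, and they are distinct because $d_{r,s}\neq0$. The factorization $d_{r,s}=\varphi_rv_s$ is unique up to a change of basis, so the two constructions are mutually inverse.
\end{proof}

\begin{Definition}\label{def:move}
A \emph{move} on a path or polygon replaces a subpath which runs along a cell by the complementary part of that cell, provided that the result is again a path or polygon. Paths, or polygons up to rotation of the labels, are \emph{equivalent} if they are connected by moves; we write $\simeq$. Two friezes are \emph{equivalent} if they correspond to equivalent polygons.
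\end{Definition}

\begin{Remark}
(a) A move across a triangle deletes a vertex $r$ for which $c_{r-1,r+1}$ is a unit, or inserts such a vertex. For $\nm z^2=2$ or $3$, the cell $\Phi(z)$ corresponds to the frieze with quiddity cycle $(z,\bar z,z,\bar z)$ or $(z,\bar z,z,\bar z,z,\bar z)$. For the gluing of regular polygons in real friezes see \cite{HJ17}.

(b) Any two triangles differ by an element of $\Gamma$. Every cell is equivalent to a triangle: attach a triangle and then remove the cell. So it does not affect the equivalence of friezes if we allow a polygon with two vertices as an intermediate stage, and we shall do so.
\end{Remark}

\section{Monotone paths}

A path starting at $\infty$ is \emph{monotone} if its denominators strictly increase. We show that such paths are unique up to equivalence. The argument resembles the usual proof of Matsumoto's theorem for Coxeter groups. Note that squares of denominators are integers.

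\begin{Lemma}\label{lem:cells}
Let $a\neq b$ be neighbours of $c\ne\infty$ with $\den a\le\den c$ and $\den b<\den c$. There are neighbours $a=a_0,\ldots,a_n=b$ of $c$, with $\den a_j<\den c$ for $j\ge1$, such that $a_{j-1},c,a_j$ are consecutive vertices of a cell. Along the rest of this cell, from $a_{j-1}$ to $a_j$, the denominators strictly decrease to a minimum and then strictly increase, except that the minimum may be taken at two consecutive vertices.
\end{Lemma}

\begin{proof}
Choose $g\in\Gamma$ with $g\infty=c$. By \eqref{eq:den}, the first assertion is Lemma \ref{lem:lattice}\,(b). For the second we may assume that the cell is $g\Phi(z)$, with $gt_1=a_{j-1}$ and $gt_{p-1}=a_j$. By \eqref{eq:den} and \eqref{eq:cell},
$$f_i:=\den(gt_i)^2=\frac{\den(c)^2}{\sin^2\theta}\,\Bigl\lVert\sin((i-1)\theta)\frac z{\nm z}-\sin(i\theta)\,\xi\Bigr\rVert^2$$
for all $i$ modulo $p$. This has the form $\alpha+\beta\cos(2\pi i/p+\phi)$. Since $f_0\ge f_1$ and $f_0>f_{p-1}$, it is not constant and takes its maximum at $i=0$. The claim follows.
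\end{proof}

\begin{Proposition}\label{prop:monotone}
Let $c$ be a vertex of $G$.
\begin{enumerate}
\item[(a)] There is a monotone path $\mu_c$ to $c$.
\item[(b)] Any two monotone paths to $c$ are equivalent, through paths whose other vertices have denominators less than $\den c$.
\item[(c)] If $a$ is a neighbour of $c$ with $\den a=\den c$, then $\mu_ac\simeq\mu_c$, through paths whose vertices other than $a,c$ have denominators less than $\den c$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) As $G$ is connected, it suffices to show that if $c$ has a monotone path, then so does each neighbour $a$. We use induction on $\den(c)^2$. The claim is clear if $\den a>\den c$. Otherwise let $b$ precede $c$ on its monotone path. Lemma \ref{lem:cells} gives a walk from $b$ to $a$ whose vertices other than $a$ have denominators less than $\den c$, and we apply the induction hypothesis along it.

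(b), (c) We again use induction on $\den(c)^2$, and for each value we prove (b) before (c). In both parts we must show $\mu_ac\simeq\mu_bc$ for neighbours $a,b$ of $c$ with $\den a\le\den c$ and $\den b<\den c$. The cases of (b) which are already known let us choose $\mu_a$ and $\mu_b$ freely. By Lemma \ref{lem:cells} we may assume that there is a cell $(c,s_1,\ldots,s_{p-1})$ with $s_1=a$ and $s_{p-1}=b$. Let $s_i$ be the first vertex of minimal denominator, and let $\nu$ be a monotone path to $s_i$. Then $\nu s_{i-1}\cdots s_1$ is a monotone path to $a$. One move across the cell gives
$$\nu s_{i-1}\cdots s_1c\simeq\nu s_{i+1}\cdots s_{p-1}c .$$
The right hand side is monotone unless $\den s_i=\den s_{i+1}$. In that case we make it monotone by applying (c) to $\nu s_{i+1}$. This does not touch the later vertices, since their denominators are larger.
\end{proof}

Let $X$ be the subgraph of $G$ formed by the images of the edge $\{\infty,0\}$ under $\Gamma_0$.

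\begin{Corollary}\label{cor:sheet}
The neighbours of $\infty$ in $X$ are the elements of $L$. A polygon with one edge in $X$ lies in $X$. An element of $\Gamma$ which maps an edge of $X$ into $X$ lies in $\Gamma_0$.
\end{Corollary}

\begin{proof}
Assign to a vertex $c\ne\infty$ the class modulo $L$ of the second vertex of $\mu_c$. A move changes the second vertex of a path from $\infty$ by an element of $B\cup\{0\}$. So by Proposition \ref{prop:monotone} this class is well defined, and it is the same for adjacent vertices. Hence two elements of $R$ which are joined by a path avoiding $\infty$ are congruent modulo $L$.

The generators of $\Gamma_0$, taken with $t\in B$, map $\{\infty,0\}$ to an edge of some $\Phi(z)$. So any two edges of $X$ are connected by a chain of cells in $X$, consecutive ones sharing an edge. Therefore $X\setminus\{\infty\}$ is connected, which proves the first claim. If $(0,\infty,a)$ is part of a polygon, then $a\in L$, so the edge $\{\infty,a\}$ lies in $X$. This gives the second claim. The third holds because the stabilizer of $\{\infty,0\}$ lies in $\Gamma_0$.
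\end{proof}

For the frieze subrings in \cite{CHP24} and \cite{CHJ26}, this corollary explains geometrically why only short elements matter; compare \cite{FKST} in the commutative case. From now on we work with polygons in $X$ modulo $\Gamma_0$. A \emph{chart} at a vertex $c$ is an element of $\Gamma_0$ which sends $c$ to $\infty$.

\section{Curves and detours}

A \emph{circle} is an image under $\Gamma_0$ of $\R z\cup\{\infty\}$, where $z\in B$. Every cell of $X$ is inscribed in a circle. If $\varrho\geq 2$, then every edge of $X$ has its ends on at least two circles.

\begin{Lemma}\label{lem:circles}
\begin{enumerate}
\item[(a)] The finite vertices on $\R z\cup\{\infty\}$ are the points of $\Q z$. The circles through $\infty$ are the lines $a+\R z$ with $a\in L$ and $z\in B$.
\item[(b)] Two edges with ends on the same circle do not interlace on it.
\end{enumerate}
\end{Lemma}

\begin{proof}
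(a) Finite vertices lie in $F$, and $F\cap\R z=\Q z$. Let $x=ab^{-1}\in\Q z$ with $a,b\in R$. Subtracting a multiple of $z$, we may assume $\nm x\le\nm z/2<1$. Then either $x=0$, or $x^{-1}=ba^{-1}\in\Q\bar z$ with $\nm a<\nm b$. By induction, some element of $\Gamma_0$ sends $x$ to $\infty$ and the line $\R z$ to $\R z$ or $\R\bar z$. Both claims follow, using Corollary \ref{cor:sheet} for the second.

(b) We may assume that one edge is $\{\infty,0\}$. If $s$ and $t$ lie on a line through $0$, on opposite sides of $0$, then $\nm{s-t}>\nm s\ge1/\den s$. So $\lambda(s,t)>1$.
\end{proof}

\begin{Definition}
An \emph{arc} is a closed proper arc of a circle between two vertices. A \emph{curve} is a concatenation of finitely many arcs. It is \emph{simple} if it passes through no vertex twice. A walk \emph{traces} a curve if its successive vertices cut the curve into arcs; the arc belonging to an edge is the \emph{shadow} of that edge. The shadow of an edge $xy$ with finite ends is \emph{low} if it lies in the closed ball with diameter $[x,y]$.
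\end{Definition}

Every edge with finite ends has a low shadow on each circle through its ends. If $t$ is an interior vertex of a low shadow, then $\nm{t-x}$ and $\nm{t-y}$ are less than $\nm{x-y}$. So \eqref{eq:lambda} gives
\begin{equation}\label{eq:low}
\den t>\max\{\den x,\den y\}.
\end{equation}

\begin{Lemma}\label{lem:trace}
Every curve is traced by a walk through any prescribed finite set of its vertices. Any two paths or polygons tracing a simple curve are equivalent, by moves which involve only vertices on the curve.
\end{Lemma}

\begin{proof}
In a chart at $x$, a shadow of the edge $xy$ is a ray $y+\R_{\ge0}z$. The cell $y+\Phi(z)$ is inscribed in it. We call the move which replaces $xy$ by the rest of this cell a \emph{subdivision}. Repeated subdivision reaches any given interior vertex $c$ of the shadow. Indeed, in a chart at $c$, the ends $x',y'$ of the edge whose shadow contains $c$ move apart at each step, while $\nm{x'-y'}^{-2}$ is a positive integer. Every arc lies in the shadow of an edge, as one sees in a chart at one of its ends. This proves the first claim.

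For the second, subdivide one walk until it contains all vertices of the other. It remains to see that a path $\omega\ne(x,y)$ which traces the shadow of an edge $xy$ arises from this edge by subdivisions. No edge of $\omega$ interlaces a side of the inscribed cell or is a diagonal of it. So $\omega$ passes through all vertices of this cell, and we conclude by induction on the length of $\omega$.
\end{proof}

For the rest of this section and in the next one we assume $\varrho\ge2$. By a \emph{ray} we mean a half-line $a+\R_{\ge0}z$ with $a\in L$ and $z\in B$.

\begin{Lemma}\label{lem:rays}
Let $\ell_1,\ldots,\ell_n$ be disjoint rays. Outside any given ball there is a simple path in $Y$ from $\ell_1$ to $\ell_2$ which meets these two rays only in its ends and shares no segment with any $\ell_i$. If $\varrho\ge3$ and $n\le4$, it can be chosen disjoint from the other rays.
\end{Lemma}

\begin{proof}
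It suffices to find a walk, from which we then extract a shortest piece joining $\ell_1$ to $\ell_2$. Every continuous path in $\R L$ is followed within a bounded distance by a walk in $Y$. So there is a walk from $\ell_1$ to $\ell_2$ as far out as we like. Far out, only parallel rays come close to each other. If the walk uses a segment $[a,a+z]$ of a ray, choose $y\in B$ not parallel to $z$, and replace the segment by $a,\ldots,a+jy,\,a+jy+z,\ldots,a+z$. For some $j\in\{1,\ldots,n\}$ none of the new segments lies on a ray.

Let $\varrho\ge3$ and $n\le4$. Choose $y,y'\in B$ independent modulo the direction of $\ell_1$. Each ray parallel to $\ell_1$ meets at most one of the four half-planes which leave $\ell_1$ in the directions $\pm y,\pm y'$. So, starting far out on $\ell_1$, we can walk in one of these directions until we are far from all rays, without meeting any of them. We do the same for $\ell_2$. As $\varrho\ge3$, the two end points are joined by a continuous path which keeps far from the rays and from the ball.
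\end{proof}

\begin{Definition}
Let a simple curve pass through the vertex $c$. In a chart at $c$, it comes in along one ray and leaves along another. A \emph{detour} at $c$ replaces the tails of these rays by a path in $Y$ as in Lemma \ref{lem:rays}. It is \emph{small} if it takes place outside a large ball, that is, in a small neighbourhood of $c$.
\end{Definition}

A small detour gives a simple curve which avoids $c$. For a simple path $\kappa$ in $Y$, let $\kappa^\sharp$ be the path which traces each segment $[a,a+z]$ by the finite vertices of $a+\Phi(z)$.

\begin{Lemma}\label{lem:fan}
If $\kappa$ runs from $a$ to $b$, then $(\infty,\kappa^\sharp)\simeq(\infty,b)$ and $\kappa^\sharp\simeq(a,\infty,b)$, by moves which involve only $\infty$ and vertices on $\kappa$. In particular, a small detour changes a tracing path by moves which involve only vertices on the old or the new curve.
\end{Lemma}

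\begin{proof}
For the first equivalence, remove the cells along $\kappa$ one after the other. For the second, move $\kappa^\sharp$ across the last cell, so that it passes through $\infty$, and remove the other cells in reverse order. The last claim follows with Lemma \ref{lem:trace}.
\end{proof}

\begin{Proposition}\label{prop:sweep}
Let $\omega=(v_0,\ldots,v_k)$ trace a simple curve $\gamma$, where $v_0=\infty$. Suppose that the shadows of all edges but the first are low, and that $\den v_k>\den v_j$ for all $j<k$. Then $\omega$ is equivalent to a monotone path.
\end{Proposition}

\begin{proof}
Let $k\ge2$, and choose monotone paths $\mu_j$ to $v_j$ for $1\le j<k$. For $1\le j\le k-2$, Proposition \ref{prop:monotone} gives
\begin{equation}\label{eq:updown}
\mu_jv_{j+1}\simeq\mu_{j+1}\ \text{ if }\den v_j\le\den v_{j+1},\qquad\mu_j\simeq\mu_{j+1}v_j\ \text{ otherwise.}
\end{equation}
Let $T$ be the finite set of vertices which occur in the $\mu_j$ and in these equivalences. Their denominators are less than $\den v_k$, so $v_k\notin T$. Fix a small detour at each interior point of $\gamma$ which lies in $T$. Let $\gamma_j$ be the part of $\gamma$ from $v_j$ to $v_k$, with the detours at its interior points. Let $\omega_j$ be $\mu_j$ followed by a path tracing $\gamma_j$. Then $\omega_j$ is a path, and $\omega\simeq\omega_1$ by Lemma \ref{lem:fan}. We show that $\omega_j\simeq\omega_{j+1}$ for $j\le k-2$. By \eqref{eq:low}, no interior vertex of the shadow $s$ of $v_jv_{j+1}$ lies on $\mu_j$ or on $\mu_{j+1}$.

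Suppose that $\den v_j\le\den v_{j+1}$. Then $v_{j+1}$ is not on $\mu_j$ either. So we may undo all detours at points of $s$ and trace $s$ by the single edge $v_jv_{j+1}$. Now \eqref{eq:updown} leads to $\omega_{j+1}$; these moves are possible because $\gamma_{j+1}$ meets $T$ only in $v_{j+1}$.

Suppose that $\den v_j>\den v_{j+1}$. We first use \eqref{eq:updown} to replace $\mu_j$ by $\mu_{j+1}v_j$, and then undo the detours at the interior points of $s$. In a chart at $v_{j+1}$, the remaining curve begins with a simple path $\kappa$ in $Y$, which runs from $v_j$ along $s$ and then along the detour at $v_{j+1}$ to a point $b$. We trace it by $\kappa^\sharp$. Lemma \ref{lem:fan} replaces $(v_{j+1},\kappa^\sharp)$ by $(v_{j+1},b)$, and the result is again $\omega_{j+1}$.

Finally, by \eqref{eq:low} there is no detour on the last shadow. So $\omega_{k-1}$ is equivalent to the monotone path $\mu_{k-1}v_k$.
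\end{proof}

\section{Diagrams}

We now attach a class of polygons to a curve with over- and undercrossings. We need a version of this which keeps some vertices fixed.

\begin{Definition}
Let $A$ be a finite set of vertices. An \emph{$A$-path} or \emph{$A$-curve} has two distinct ends in $A$ and meets $A$ nowhere else. An \emph{$A$-tangle} $\sigma$ is a finite family of $A$-paths with disjoint interiors, and $V(\sigma)$ is its set of interior vertices. A \emph{class} is an equivalence class under moves through $A$-tangles. It is \emph{free} if for every finite set $W$ it has a member $\sigma$ with $V(\sigma)\cap W=\emptyset$.
\end{Definition}

Let $\gamma$ be a simple $A$-curve. If $\gamma$ avoids $V(\sigma)$, we write $(\sigma,\gamma)$ for the class obtained by adding to $\sigma$ a path which traces $\gamma$. It is well defined by Lemma \ref{lem:trace}, and by Lemma \ref{lem:fan} it is unchanged by small detours. For a finite set $T$, we write $\gamma^T$ for a curve obtained by small detours at all interior points of $\gamma$ which lie in $T$. The next lemma places $\gamma$ underneath a free class.

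\begin{Lemma}\label{lem:star}
Let $\fA$ be a free class and $\gamma$ a simple $A$-curve. There is a free class $\fA*\gamma$ such that $(\sigma,\gamma^T)=\fA*\gamma$ for every $\sigma\in\fA$, every finite set $T\supseteq V(\sigma)$, and all detours which are small enough in terms of $\sigma$ and $T$.
\end{Lemma}

\begin{proof}
Fix $\sigma$, and choose $\sigma'\in\fA$ with $V(\sigma')\cap V(\sigma)=\emptyset$. Let $U$ be the set of interior vertices which occur in a sequence of moves from $\sigma$ to $\sigma'$. Fix small detours at the points of $U\setminus V(\sigma)$. Then
$$(\sigma,\gamma^T)=(\sigma,\gamma^{V(\sigma)})=(\sigma,\gamma^{U})=(\sigma',\gamma^{U})=(\sigma',\gamma^{U\setminus V(\sigma)}).$$
The right hand side depends neither on $T$ nor on the detours chosen at the points of $V(\sigma)$. The third equality holds for every $\sigma'\in\fA$ with a suitable $U$, so the class does not depend on $\sigma$ either. To obtain a member which avoids $W$, choose $\sigma$ avoiding $W$ and take $T\supseteq W$.
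\end{proof}

A \emph{stack} is a sequence $(\gamma_1,\ldots,\gamma_k)$ of simple $A$-curves, with $\gamma_1$ on top. Its class is $\emptyset*\gamma_1*\cdots*\gamma_k$, formed from left to right, where $\emptyset$ is the empty tangle.

\begin{Lemma}\label{lem:stack}
The class of a stack is unchanged by the following operations.
\begin{enumerate}
\item[(a)] Interchanging two consecutive curves which have no common interior vertex.
\item[(b)] Making a sufficiently small detour in one curve.
\item[(c)] Cutting one curve into two consecutive curves, at an interior vertex $c$ which lies on no other curve. Here $c$ is added to $A$, and afterwards the two paths ending at $c$ are joined again.
\end{enumerate}
\end{Lemma}

\begin{proof}
In each case we use Lemma \ref{lem:star} to build a single tangle, from the top down, which represents both stacks. In (a), neither of the two curves needs a detour around the vertices of the other. In (b), we represent the higher curves by a tangle $\sigma$ which avoids the point $c$ of the detour, and take $T=V(\sigma)\cup\{c\}$. In (c), we represent the higher curves by a tangle which avoids $c$. Then neither half needs a detour around the other, and the lower curves need none at $c$.
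\end{proof}

\begin{Definition}
A \emph{diagram} is a finite family of $A$-curves, or one closed curve with $A=\emptyset$, such that only finitely many vertices outside $A$ are passed more than once. These vertices are the \emph{crossings}, and at each of them the passages are totally ordered from top to bottom.
\end{Definition}

Cut a diagram $D$ at finitely many vertices which are not crossings, so that the pieces are simple and can be arranged in a stack which respects the order at each crossing. This is possible, for instance, when each piece contains at most one crossing. Take the class of this stack and join the paths at the cut points. We obtain a class $[D]$ of $A$-tangles, or of polygons if $D$ is closed. It does not depend on the choices. Indeed, by Lemma \ref{lem:stack}\,(c) we may pass to a common set of cut points, and then two admissible orders differ by interchanges as in Lemma \ref{lem:stack}\,(a).

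\begin{Proposition}\label{prop:exists}
Every polygon $P$ in $X$ lies in $[D]$ for some closed diagram $D$.
\end{Proposition}

\begin{proof}
We may assume $\infty\notin P$. Number the edges $e_1,\ldots,e_m$ so that the larger of the two denominators of $e_i$ increases weakly with $i$. Let $A_i$ be the set of ends of $e_1,\ldots,e_i$. Choose a low shadow $s_i$ of $e_i$, on a circle $C_i$. By \eqref{eq:low}, the interior of $s_i$ avoids $A_i$. We prove the following by descending induction on $i$.
\smallskip

\emph{The $A_i$-tangle formed by $e_{i+1},\ldots,e_m$ lies in the class of a diagram $D_i$ which has no arc on any of the circles $C_1,\ldots,C_m$.}
\smallskip

For $i=m$ the tangle is empty, and the case $i=0$ is the proposition. Suppose that $D_i$ is given, with $i\ge1$. It meets $C_i$ in finitely many points, so we can cut it into a stack $(\beta_1,\ldots,\beta_k)$ at vertices which are not on $C_i$. Let $A'$ be $A_i$ together with these cut points. Let $\fA$ be the class of the $A'$-tangle consisting of the edge $e_i$. As $e_i$ has no interior vertex, $\fA$ is free, and $e_i$ obstructs no move. Hence $e_i,e_{i+1},\ldots,e_m$ form an $A_i$-tangle which is equivalent to the members of $\fA*\beta_1*\cdots*\beta_k$, joined at the cut points.

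Next we represent $\fA$ by a diagram. The interior of $s_i$ avoids $A'$, so we may subdivide $e_i$ along $s_i$ into very short edges $f_1,\ldots,f_n$. Give each $f_l$ a low shadow $f_l'$ on a circle different from $C_i$. This circle meets $C_i$ exactly in the ends of $f_l$. So these $n$ circles are distinct, and if the edges are short enough, none of them is some $C_j$ or carries an arc of $D_i$. Moreover, the interior of $f_l'$ then avoids $A'$ and the ends of all $f_j$. The edges $f_l$ represent the stack $(f_1',\ldots,f_n')$, as no detours are needed. Thus this stack defines a diagram $E$ with $[E]=\fA$.

Place $E$ above $D_i$. This gives a diagram, because there are only finitely many common points. Cutting $E$ at vertices which are not on $D_i$, we see as in Lemma \ref{lem:stack}\,(c) that its class is the one given by $\fA*\beta_1*\cdots*\beta_k$. Joining its curves at the points of $A_i\setminus A_{i-1}$, we obtain $D_{i-1}$.
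\end{proof}

We say that a union of arcs has \emph{non-zero angles} if any two arcs which leave a point and do not overlap have different directions there.

\begin{Lemma}\label{lem:generic}
Every closed diagram has the same class as one with non-zero angles in which each crossing has two passages. If $\varrho\ge3$, it has the same class as one without crossings.
\end{Lemma}

\begin{proof}
At each crossing or corner $c$, make a detour in all passages, one after the other, each much smaller than the one before. By Lemma \ref{lem:rays} we can do this so that no detour shares a segment with the remaining rays. The class is unchanged by Lemma \ref{lem:stack}\,(b). In a chart at $c$, the new part of the diagram lies in $Y$ and has only double points. If $\varrho\ge3$, we then remove each double point by the last statement of Lemma \ref{lem:rays}.
\end{proof}

An \emph{overpass} of a closed diagram is a simple part $\alpha$ whose ends are not crossings and which is on top at each of its crossings. An \emph{overpass move} changes a diagram $\alpha\beta$ into a diagram $\alpha'\beta$, where $\alpha$ and $\alpha'$ are overpasses. There is no condition on the region between $\alpha$ and $\alpha'$.

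\begin{Proposition}\label{prop:overpass}
An overpass move does not change the class of a diagram.
\end{Proposition}

\begin{proof}
We may assume that $\alpha$ and $\alpha'$ run from $\infty$ to $q$. Trace both so finely that all shadows but the first are low. On the first arc of $\beta$ there are neighbours $q'$ of $q$ arbitrarily close to $q$, and their denominators tend to infinity. So we can choose $q'$ such that the part $\delta$ of $\beta$ from $q$ to $q'$ contains no crossing and Proposition \ref{prop:sweep} applies to $\alpha\delta$ and to $\alpha'\delta$. By Proposition \ref{prop:monotone}\,(b), the paths tracing these two curves are equivalent. Let $T$ be the finite set of vertices used in this equivalence.

Cut the rest of $\beta$ into a stack $(\beta_1,\ldots,\beta_k)$ at vertices outside $T$ which are crossings in neither diagram. Let $A$ consist of $\infty$, $q'$ and the cut points. Then $\emptyset*\alpha\delta=\emptyset*\alpha'\delta$ as classes of $A$-tangles. Hence the stacks $(\alpha\delta,\beta_1,\ldots,\beta_k)$ and $(\alpha'\delta,\beta_1,\ldots,\beta_k)$ have the same class.
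\end{proof}

We can now prove our first main result.

\begin{Theorem}\label{thm:A}
If the short rank of $R$ is not $2$, then every frieze over $R$ is equivalent to the triangle.
\end{Theorem}

\begin{proof}
Let $P$ be a polygon in $X$. If $\varrho=1$, then $X$ lies on the circle $\R\cup\{\infty\}$. By Lemma \ref{lem:circles}\,(b), $P$ traces this circle, and by Lemma \ref{lem:trace} it is equivalent to a triangle. This is the classical case.

Let $\varrho\ge3$. By Proposition \ref{prop:exists} and Lemma \ref{lem:generic}, $P$ lies in the class of a diagram without crossings. Write this diagram as $\alpha\beta$, where $\beta$ is an arc of a circle $C$. An overpass move replaces $\alpha$ by the rest of $C$. So $P\in[C]$ by Proposition \ref{prop:overpass}, and $C$ is traced by a cell.
\end{proof}

\section{Friezes and knots}

In this section $\varrho=2$. Then $R\cap\R L$ is an imaginary quadratic order $\Z[\tau]$, where $\tau$ is a non-real element of smallest norm. This element is basic, so $L=\Z[\tau]$, and we may take
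$$\tau\in\Bigl\{\sqrt{-1},\ \sqrt{-2},\ \sqrt{-3},\ \tfrac{1+\sqrt{-3}}2,\ \tfrac{1+\sqrt{-7}}2,\ \tfrac{1+\sqrt{-11}}2\Bigr\}.$$
The graph $X$, its cells and the group $\Gamma_0$ depend only on $L$. By Corollary \ref{cor:sheet} we may therefore assume that $R=L\subset\C$.

\begin{Lemma}\label{lem:wall}
No edge has its ends strictly on opposite sides of a circle. Two different circles meet only in vertices.
\end{Lemma}

\begin{proof}
We may assume that the circle is $\R z\cup\{\infty\}$. We have $\operatorname{Im}\tau\ge\sqrt3/2$, with equality only for the Eisenstein integers, where $\nm z=1$. So in all cases $\operatorname{Im}\tau>\nm z/2$. A vertex $s=a/b$ off the line, with $\den s=\nm b$, has distance
$$\frac{|\operatorname{Im}(a\bar b\bar z)|}{\nm z\,\nm b^2}\ge\frac{\operatorname{Im}\tau}{\nm z\,\nm b^2}>\frac1{2\den(s)^2}$$
from it. If $s$ and $t$ are on opposite sides, then
$$\nm{s-t}>\frac1{2\den(s)^2}+\frac1{2\den(t)^2}\ge\frac1{\den(s)\den(t)},$$
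so $s$ and $t$ are not adjacent.

Let a second circle meet the line in a finite point $x$. If it crosses the line there, trace a short arc of it around $x$. By the first part, this path has a vertex on the line, which must be $x$. If it touches the line, then $x/z$ is a double root of a quadratic polynomial with rational coefficients, because the circle passes through three points of $F$. So $x$ is a vertex by Lemma \ref{lem:circles}\,(a).
\end{proof}

View $\C\cup\{\infty\}$ as the unit sphere in $\R^3$. Draw edges as chords and cells as flat convex polygons. By Lemmas \ref{lem:wall} and \ref{lem:circles}\,(b), an edge is either a side of a given cell or meets it at most in a common vertex. Hence a polygon in $X$ is embedded in $\R^3$, and every move is an isotopy across a flat disc. The connected group $\operatorname{PGL}_2(\C)$ acts on the ball by projective maps, so it preserves the knot type.

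\begin{Definition}
The \emph{knot} of a frieze is the oriented knot type of its polygon, drawn with chords.
\end{Definition}

Thus equivalent friezes have the same knot. The ball is the Klein model of hyperbolic space, and we shall also use the upper half-space model, in which the chords become geodesics. We view all diagrams from inside this space.

\begin{Example}
Let $\zeta=e^{\pi\mathrm{i}/3}$ and $w=\zeta^2+\zeta^3$. Take the ten points
$$1,\quad\zeta,\quad\zeta+\zeta^2,\quad2\zeta^2,\quad w,\quad\tfrac23w,\quad\tfrac12w,\quad\tfrac13w,\quad\tfrac12\zeta^3,\quad\tfrac13\zeta w,$$
followed by their multiples by $\zeta^4$ and then by $\zeta^8$. Their denominators are $1,1,1,1,1,\sqrt3,2,\sqrt3,2,\sqrt3$, and by \eqref{eq:lambda} they form a polygon for the Eisenstein integers. Its vertical projection has three crossings, one of them where the vertex $w/2$ lies below the edge from $\zeta^2$ to $\zeta^3$. The crossings alternate, and the knot is a trefoil. So this frieze on a $30$-gon cannot be reduced to the triangle.
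\end{Example}

A \emph{lattice diagram} $E$ is a closed or open walk in $Y$ with steps $\pm1,\pm\tau$, together with an order of the passages at each multiple point. We require that these points are transversal double points of two straight passages, at least two steps apart. If $E$ is open, we close it up by two vertical lines through $\infty$. Every oriented knot has both a closed and an open lattice diagram. We obtain a polygon $P(E)$ as follows. Trace each segment by the finite vertices of its cell, make a small detour in the lower passage at each crossing, and insert the vertex $\infty$ if $E$ is open. If $E$ is closed, then $P(E)\in[E]$.

\begin{Lemma}\label{lem:grid}
The knot of $P(E)$ is the knot represented by $E$.
\end{Lemma}

\begin{proof}
Before the detours are made, the geodesics lie vertically above $E$, and both passages run through each crossing $c$. Round off the upper passage at $c$ inside its vertical plane. We get a knot with diagram $E$. In a chart at $c$, the rounded part lies above a bounded segment, while the cells used for the detour in Lemma \ref{lem:fan} lie above a path far out. So the detour is an isotopy. Afterwards $c$ is vacant and the rounding can be undone, which gives $P(E)$.
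\end{proof}

To compare two diagrams of the same knot we need two topological lemmas. In the first, diagrams and overpasses are drawn with ordinary polygonal lines.

\begin{Lemma}\label{lem:reid}
Any two polygonal diagrams of the same oriented knot are connected by finitely many overpass moves through polygonal diagrams.
\end{Lemma}

\begin{proof}
A double point where two strands only touch is removed by an overpass move. We use Reidemeister's theorem \cite{Rei32} in its polygonal form, in which planar isotopies are also broken into elementary deformations. It reduces the claim to changes inside a disc $\Delta$, of two kinds.

In the first kind, both diagrams consist in $\Delta$ of at most three simple strands, which lie above one another in the same order. Choose slightly larger discs $\Delta\subset\Delta_2\subset\Delta_1$. Replace the part of the top strand in $\Delta_1$ by an arc of $\partial\Delta_1$, and then the part of the second strand in $\Delta_2$ by an arc of $\partial\Delta_2$. The third strand is now an overpass in $\Delta$. So both diagrams can be turned into the same one.

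In the second kind, a kink is removed from a single strand. Cut the strand at a point of the loop. The half which contains the upper passage is an overpass, and we replace it by an arc in $\Delta$ which misses the other half. Then we are in the first case.
\end{proof}

\begin{Lemma}\label{lem:straight}
Let $H$ be a connected finite union of arcs.
\begin{enumerate}
\item[(a)] Any two vertices in a component $\Omega$ of the complement of $H$ are joined by a curve in $\Omega$.
\item[(b)] Suppose that $H$ has non-zero angles, and let $H'\supseteq H$ be a connected finite graph embedded in the sphere. There is a homeomorphism of the sphere which maps each of the given arcs of $H$ onto itself, $H'$ onto a union of arcs, and the nodes of $H'$ to vertices.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Each point $x\in H$ lies inside an arbitrarily small simple closed curve. If $x$ is a vertex, take a large parallelogram of $Y$ in a chart at $x$. Otherwise $x$ is interior to an arbitrarily short shadow of an edge. A second circle through the ends of this edge meets the first at one of finitely many non-zero angles, so it is small and surrounds $x$.

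Join the two given vertices by a continuous path in $\Omega$. Cover $H$ by the interiors of finitely many such small discs, each meeting $H$ and missing the path. Their union is compact and connected. Hence the component $\Omega'$ of its complement which contains the path has connected boundary. By Lemma \ref{lem:wall} this boundary is a union of arcs, and it lies in $\Omega$. As $X$ is connected, each of the two vertices is joined to $H$ by a curve. We stop these curves at $\partial\Omega'$ and connect them along $\partial\Omega'$.

(b) We may assume that all ends of the given arcs are nodes. Vertices are dense in each arc, so we can slide the other nodes on $H$ to vertices. Divide each edge of $H'$ outside $H$ into a middle part and two stubs. We straighten these pieces step by step. Each step is realized, by the Schoenflies theorem, by a homeomorphism which fixes the connected part already treated.

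In a chart at a node on $H$, each sector between consecutive arcs has positive angle, so it contains infinitely many disjoint rays. We use their tails for the stubs at this node. Now take a middle part with at least one end on the treated part. If its other stub belongs to an untreated node, we prolong the treated stub a little along its circle to a vertex. This vertex becomes the node, and we draw its other stubs along disjoint rays. If both stubs are treated, we prolong both a little, join the new ends by (a), and erase loops. After finitely many steps all of $H'$ is treated.
\end{proof}

\begin{Theorem}\label{thm:B}
If the short rank of $R$ is $2$, then two friezes over $R$ are equivalent if and only if their knots have the same oriented knot type. Every oriented knot type occurs, even for a frieze with $1$'s on the boundary.
\end{Theorem}

\begin{proof}
Fix a closed lattice diagram $E_{\mathcal K}$ for each oriented knot type $\mathcal K$. By Lemma \ref{lem:grid}, the polygons in $[E_{\mathcal K}]$ have knot $\mathcal K$. So for the bijection it suffices to show that every polygon $P$ lies in some $[E_{\mathcal K}]$, up to $\Gamma_0$.

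By Proposition \ref{prop:exists} and Lemma \ref{lem:generic}, we have $P\in[D]$ for a diagram $D$ with non-zero angles and only double crossings. By Lemma \ref{lem:wall}, $D$ has no other multiple points. So it is a knot diagram, of type $\mathcal K$ say. In a chart at a vertex of $D$ which is neither a corner nor a crossing, $D$ is a line of $Y$ outside some disc. Translate $E_{\mathcal K}$ by an element of $L$ so that it lies outside this disc and meets the line. Then $H=D\cup E_{\mathcal K}$ is connected and has non-zero angles.

Make $H$ polygonal by a homeomorphism, apply Lemma \ref{lem:reid}, and transport the result back. We obtain a sequence of overpass moves from $D$ to $E_{\mathcal K}$ through topological diagrams. Their union is a connected finite graph $H'\supseteq H$, in which we count the ends of all overpasses as nodes. Lemma \ref{lem:straight}\,(b) turns this sequence into a sequence of overpass moves between diagrams made of arcs. Hence $[D]=[E_{\mathcal K}]$ by Proposition \ref{prop:overpass}.

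It remains to arrange $1$'s on the boundary. Let $P$ be a polygon avoiding $\infty$, and take an edge at a vertex of largest denominator. By \eqref{eq:low} we can subdivide it along a low shadow on an image of $\R\cup\{\infty\}$, which adds one vertex. So each class contains a polygon with an odd number $m$ of vertices. In the proof of Proposition \ref{prop:dictionary} we may take $\varphi_s=\det(v_s,\cdot\,)$, since $R$ is commutative, and then $c_{r,s}=c_{s,r}$. We need units with $u_sc_{s,s+1}w_{s+1}=u_sc_{s,s-1}w_{s-1}=1$ for all $s$. This amounts to $w_{s+1}=w_{s-1}c_{s,s-1}/c_{s,s+1}$. As $m$ is odd, the only condition is $\prod_sc_{s,s-1}/c_{s,s+1}=1$, which holds.
\end{proof}

A frieze is \emph{unitary} if the diagonals of some triangulation all carry units. Such a frieze can be reduced to the triangle by deleting vertices. So we get the following consequence of the two theorems.

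\begin{Corollary}
In short rank $2$ there are infinitely many classes of friezes, and no knotted frieze is equivalent to a unitary one. On the other hand, every frieze over $\Z[\mathrm{i}]$ becomes equivalent to the triangle over the Lipschitz quaternions.
\end{Corollary}

Finally we add one move which unties knots. In short rank $2$, let $\Theta$ be the polygon which traces the parallelogram with corners $\pm1\pm\tau$ by the finite vertices of the cells along it. For the Gaussian and the Eisenstein integers, $\Theta$ is an octagon. Moves across $\Theta$ are defined as in Definition \ref{def:move}, with the $\Gamma$-images of $\Theta$ in place of the cells.

\begin{Theorem}\label{thm:C}
Let $R$ be any discrete subring of $\HH$. Every frieze over $R$ is obtained from the triangle by moves across the friezes $\Phi(z)$, $z\in B$, and, if the short rank is $2$, the frieze $\Theta$.
\end{Theorem}

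\begin{proof}
By Theorems \ref{thm:A} and \ref{thm:B} and Lemma \ref{lem:grid}, it suffices to treat $P(E)$ for an open lattice diagram $E$. Moreover, we may replace $E$ by any open lattice diagram of the same knot. We use induction on the number of crossings. If there is none, the knot is trivial.

Otherwise dilate $E$ by the factor $4$, and let $c$ be the first crossing met along $E$. If the first passage through $c$ is the upper one, delete the initial part of $E$ up to one step beyond $c$. This removes a crossing and does not change the knot.

If it is the lower one, shorten $E$ so that it starts at the point $a$ one step before $c$. The parallelogram with corners $a\pm1\pm\tau$ then meets $E$ only in its side through $c$, which belongs to the upper passage. A move across $a+\Theta$ replaces this side by the other three. After that we undo the detour at $c$. The result is $P(E')$ for an open lattice diagram $E'$ with one crossing fewer.
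\end{proof}

\end{document}
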